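\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Rough numbers in prime gaps by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gafni and Tao proved that only $O(X/\log^2 X)$ of the prime gaps beginning in $[X,2X]$ fail to contain an integer whose least prime factor is at least the length of the gap. They also obtained an asymptotic for the number of failures under the prime tuples conjecture. We give a short proof of both statements. The moment calculations and singular series averages of the original argument are replaced by a single double count, and the only results quoted are Brun's upper bound sieve and the estimates of Chebyshev and Mertens.
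\end{abstract}

\maketitle

\section{Introduction and background}

Write $p_1<p_2<\cdots$ for the primes, and $p(m)$ for the least prime factor of an integer $m\geq 2$. An integer $m$ in the prime gap $(p_n,p_{n+1})$ is \emph{rough} if $p(m)\geq p_{n+1}-p_n$. We call the gap \emph{exceptional} if it has no rough element. Thus $(7,11)$ is exceptional, whereas $(47,53)$ is not, because it contains $49$.

Erd\H{o}s \cite[p.~74]{erdos} predicted that the exceptional gaps have density zero among all prime gaps; see also \cite[Problem \#682]{bloom}. Gafni and Tao \cite[Theorem 1.1]{gt} proved this in the following strong form, of which this paper gives a simpler proof.

\begin{theorem}[Gafni--Tao]\label{main}
Let $N(X)$ count the exceptional gaps $(p_n,p_{n+1})$ with $X\leq p_n\leq 2X$. For all $X>2$,
\begin{equation}\label{upper}
N(X)\ll \frac{X}{\log^2 X}.
\end{equation}
If the Dickson--Hardy--Littlewood conjecture holds for pairs of primes (Conjecture \ref{dhl} below), then
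\begin{equation}\label{asymp}
N(X)\sim c\,\frac{X}{\log^2 X}
\end{equation}
as $X\to\infty$, where $c>0$ is the constant defined in \eqref{c-def}.
\end{theorem}

The proof in \cite{gt} estimates high moments of the number of rough integers in a short interval. It evaluates the correlations of such integers by the Rosser--Iwaniec sieve, and sums the resulting singular series by a theorem of Montgomery and Soundararajan \cite{ms}. The shortest gaps need a separate sixth moment calculation, combined with an upper bound sieve for prime pairs. U\u{g}urdo\u{g}an \cite{u} extended the theorem to gaps with fewer than a fixed number of rough elements. That proof takes the sixth moment from the work of Montgomery and Vaughan \cite{mv} on reduced residues, and keeps the high moment estimate of \cite{gt} for longer gaps. Mossinghoff and Trudgian \cite{mt} have shown that $2.74161\leq c\leq 2.79201$.

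Of these tools we retain only the upper bound sieve. We need no asymptotics for correlations and no cancellation among singular series, and one argument covers every gap length that cannot be discarded trivially.

The idea is as follows. Given an exceptional gap of length $h$, sift its elements by the primes in increasing order. Many elements survive the primes up to a fixed power of $\log h$, and none survives all the primes below $h$. Hence there is a range $[w,w^{5/2})$, with $w\leq h^{2/5}$, whose primes remove at least $99\%$ of the elements that survived up to $w$. However,
\[
\sum_{w\leq p<w^{5/2}}\frac1p\approx\log\frac52=0.916\ldots,
\]
so these primes ought to remove at most $92\%$ of them. Testing $k$ primes at once turns this discrepancy into a saving of about $0.94^k$. We take $k$ to be a multiple of $\log h$, which makes the saving summable in $h$.

To carry this out we fix the position of the gap modulo every prime below $w$, and the resulting modulus must be small compared with $X$. Gaps longer than $\log^{9/4}X$ are trivially too few to matter. For the others $w\leq\log^{9/10}X$, so the modulus is $X^{o(1)}$. The exponent $5/2$ therefore works because it is less than $e$ and greater than $2$.

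Several ingredients are borrowed. The decomposition by gap length, the trivial treatment of very long gaps, and the deduction of \eqref{asymp} in Section \ref{conditional-sec} follow \cite{gt}. Fixing the residues modulo small primes and exploiting the independence of the larger ones is a familiar strategy. It appears in \cite{mv}, and it is closest to our use in the work of Banks, Ford and Tao \cite{bft}, who follow a randomly sifted interval through successive ranges of primes. Bounding an upper tail by counting $k$-tuples of independent events is a standard device in probabilistic combinatorics; see \cite{et,sss}. The inclusion--exclusion in Section \ref{scale-sec} is Brun's pure sieve.

\subsection{Notation and standard estimates}

Both $A\ll B$ and $A=O(B)$ mean that $|A|\leq CB$ for an absolute constant $C$, and ``large'' means larger than a suitable absolute constant. The letters $p$ and $\ell$ denote primes. We write $\mu$ for the M\"obius function, $\omega(d)$ for the number of distinct prime factors of $d$, and $P(w)\coloneqq\prod_{p<w}p$.

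The estimates of Chebyshev and Mertens \cite[Section 2.2]{mv-book} state that, for $w\geq2$ and a certain constant $M$,
\begin{equation}\label{mertens}
\log P(w)\ll w,\qquad \sum_{p<w}\frac1p=\log\log w+M+O\left(\frac1{\log w}\right).
\end{equation}

We use Brun's upper bound sieve \cite[Theorem 2.2]{hr} in the following form. Let $Y\geq 2$, let $\mathcal P$ be a set of odd primes less than $Y$, and delete two residue classes modulo each $p\in\mathcal P$. Then the number of integers left in any interval of length $Y$ is
\begin{equation}\label{brun}
\ll Y\prod_{p\in\mathcal P}\left(1-\frac2p\right).
\end{equation}
Consequently, if $h$ is an integer with $2\leq h\leq X^{1/2}$ and $q\leq X^{1/2}$ is a divisor of $P(h)$, then for every integer $a$ we have
\begin{equation}\label{pairs}
\bigl|\{x\in[X,2X]: x\equiv a \bmod q,\ \ x\text{ and }x+h\text{ prime}\}\bigr|\ll\frac{X\log^2h}{q\log^2X}.
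\end{equation}
Indeed, write $x=a+qt$, so that $t$ lies in an interval of length $X/q\geq X^{1/2}$. A prime $p$ with $h<p<X^{1/2}$ divides neither $q$ nor $h$, so the condition $p\nmid x(x+h)$ excludes exactly two classes of $t$ modulo $p$. Now apply \eqref{brun} and \eqref{mertens}.

\section{First step: finding a critical scale}\label{scale-sec}

Let $h$ be a large integer. For a positive integer $x$ and a real number $w\geq2$, put
\[
B_w(x)\coloneqq\{1\leq i\leq h-1: p(x+i)\geq w\}.
\]
This set shrinks as $w$ grows, and it depends on $x$ only through $x \bmod P(w)$. If $(x,x+h)$ is an exceptional gap, then $B_h(x)$ is empty. We look for a sharp drop in $|B_w(x)|$ along the set of scales
\[
\mathcal W\coloneqq\{h^{(2/5)^j}: j=1,2,\dots\}\cap[\log^2h,\infty),
\]
which is non-empty and has $O(\log\log h)$ elements.

\begin{lemma}[Critical scale]\label{scale}
If $h$ is large and $B_h(x)$ is empty, then there is $w\in\mathcal W$ such that
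\begin{equation}\label{critical}
|B_w(x)|\geq hw^{-1/4}\qquad\text{and}\qquad |B_{w^{5/2}}(x)|\leq 0.01\,|B_w(x)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the least element of $\mathcal W$, so that $\log^2h\leq u<\log^5h$. We first check that $|B_u(x)|\geq hu^{-1/4}$. Let $r$ be the least odd integer exceeding $\log u$. The sum
\[
\sum_{\substack{d\mid (m,P(u))\\ \omega(d)\leq r}}\mu(d)
\]
equals $1$ if $(m,P(u))=1$, and equals $-\binom{s-1}{r}\leq0$ if $(m,P(u))$ has $s\geq1$ prime factors. Add these sums for $m=x+1,\dots,x+h-1$. Each $d$ that occurs is at most $u^r$, and the number of its multiples in this range is within $1$ of $(h-1)/d$. Therefore
\[
|B_u(x)|\geq(h-1)\Bigg(\prod_{p<u}\left(1-\frac1p\right)-\sum_{\substack{d\mid P(u)\\ \omega(d)>r}}\frac1d\Bigg)-u^r.
\]
By \eqref{mertens}, the product is $\gg1/\log u$, while the sum is at most
\[
2^{-r}\prod_{p<u}\left(1+\frac2p\right)\ll u^{-\log2}\log^2u.
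\]
Also $u^r=\exp(O((\log\log h)^2))\leq h^{1/2}$. Thus $|B_u(x)|\gg h/\log u$, which is more than enough when $h$ is large.

We may therefore let $w$ be the largest element of $\mathcal W$ with $|B_w(x)|\geq hw^{-1/4}$. The number $z=w^{5/2}$ is either $h$ or a larger element of $\mathcal W$. In both cases
\[
|B_z(x)|<hz^{-1/4}\leq w^{-3/8}|B_w(x)|\leq0.01\,|B_w(x)|,
\]
since $w\geq\log^2h$ is large.
\end{proof}

\section{Second step: double counting}\label{count-sec}

Let $N_h(X)$ be the contribution to $N(X)$ of the gaps of length $h$. The following estimate is the core of the proof. In the shorter range $h\leq\log^{1/100}X$ it is \cite[Lemma 4.1]{gt}.

\begin{lemma}[Decay in the gap length]\label{decay}
If $X$ is large and $2\leq h\leq\log^{9/4}X$, then
\[
N_h(X)\ll\frac{X}{h^2\log^2X}.
\]
\end{lemma}

Before proving the lemma we deduce \eqref{upper}, for which we may take $X$ large. Prime gaps are disjoint, so at most $1+X/\log^{9/4}X$ of those beginning in $[X,2X]$ are longer than $\log^{9/4}X$. Hence
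\begin{equation}\label{split}
N(X)=\sum_{2\leq h\leq\log^{9/4}X}N_h(X)+O\left(\frac{X}{\log^{9/4}X}\right),
\end{equation}
and \eqref{upper} follows from the convergence of $\sum h^{-2}$.

\begin{proof}[Proof of Lemma \ref{decay}]
For bounded $h$ the claim follows from \eqref{pairs} with $q=1$, so let $h$ be large. Fix $w\in\mathcal W$ and a residue class $b\bmod P(w)$. Let $\mathcal E$ be the set of $x\in[X,2X]$ in this class for which $x$ and $x+h$ are prime and \eqref{critical} holds. We will show that
\begin{equation}\label{goal}
|\mathcal E|\ll\frac1{h^3}\cdot\frac{X\log^2h}{P(w)\log^2X}.
\end{equation}
By Lemma \ref{scale}, every gap counted by $N_h(X)$ has its left endpoint in one of the sets $\mathcal E$. So the lemma follows on summing \eqref{goal} over the $P(w)$ classes $b$ and the $O(\log\log h)$ scales $w$.

We may suppose that $\mathcal E$ is non-empty. The set $B\coloneqq B_w(x)$ is then the same for all $x\in\mathcal E$, and $|B|\geq hw^{-1/4}$. Put $k\coloneqq\lceil50\log h\rceil$. By a \emph{pattern} we mean a sequence
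\[
(i_1,\ell_1),\dots,(i_k,\ell_k)
\]
in which $i_1,\dots,i_k\in B$ and $\ell_1,\dots,\ell_k$ are distinct primes in $[w,w^{5/2})$. We say that $x$ \emph{fits} the pattern if $\ell_j\mid x+i_j$ for every $j$. We count in two ways the pairs consisting of an element of $\mathcal E$ and a pattern that it fits.

First fix $x\in\mathcal E$, and build a pattern one term at a time. By \eqref{critical}, at least $0.99|B|$ elements $i\in B$ satisfy $w\leq p(x+i)<w^{5/2}$. Each prime already used divides $x+i$ for at most $h/w+1\leq2h/w$ of these $i$. The primes already used therefore account for at most
\begin{equation}\label{used}
\frac{2kh}{w}\leq0.01\,|B|
\end{equation}
of them; this inequality holds for large $h$ because $h/w\leq w^{-3/4}|B|\leq(\log h)^{-3/2}|B|$. Any of the remaining $i$ gives a valid next term $(i,p(x+i))$. Hence $x$ fits at least $(0.98|B|)^k$ patterns.

Next fix a pattern. By the Chinese remainder theorem, the $x\in\mathcal E$ that fit it lie in a single class modulo $q\coloneqq P(w)\ell_1\cdots\ell_k$. This modulus divides $P(h)$, since $w^{5/2}\leq h$. Moreover
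\begin{equation}\label{modulus}
\log q\ll w+k\log h\ll w\leq h^{2/5}\leq\log^{9/10}X,
\end{equation}
so $q\leq X^{1/2}$. By \eqref{pairs}, the number of $x\in\mathcal E$ that fit the pattern is
\[
\ll\frac1{\ell_1\cdots\ell_k}\cdot\frac{X\log^2h}{P(w)\log^2X},
\]
with an implied constant that does not depend on $k$.

Summing over all patterns and comparing the two counts, we obtain
\[
(0.98|B|)^k\,|\mathcal E|\ll|B|^k\Bigg(\sum_{w\leq\ell<w^{5/2}}\frac1\ell\Bigg)^k\frac{X\log^2h}{P(w)\log^2X}.
\]
By \eqref{mertens}, the sum over $\ell$ is $\log(5/2)+O(1/\log w)$, which is at most $0.92$ for large $h$. Since
\[
(0.92/0.98)^k\leq0.94^k\leq e^{-0.06k}\leq h^{-3},
\]
this proves \eqref{goal}.
\end{proof}

\begin{remark}
The hypothesis that $B_h(x)$ is empty was used only through the inequality $|B_h(x)|<h^{3/4}$, at the end of the proof of Lemma \ref{scale}. The argument thus shows that all but $O(X/\log^2X)$ of the gaps with $p_n\in[X,2X]$ contain at least $(p_{n+1}-p_n)^{3/4}$ rough numbers.
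\end{remark}

\begin{remark}
A reader willing to quote the linear sieve can omit Lemma \ref{scale}. For $w=h^{2/5}$ and large $h$, that sieve gives $|B_w(x)|\gg h/\log h$ uniformly in $x$ (see \cite[Chapter 8]{hr}), so \eqref{critical} holds at this one scale for every exceptional gap of length $h$. The inequalities \eqref{used} and \eqref{modulus} then remain true with $k=\lceil h^{3/8}\rceil$, and the factor $h^{-2}$ in Lemma \ref{decay} improves to $\exp(-h^{1/3})$.
\end{remark}

\section{Conditional analysis}\label{conditional-sec}

It remains to prove \eqref{asymp}. Lemma \ref{decay} allows us to treat each gap length separately, as in \cite[Section 4]{gt}. For $X>2$ we have $N_h(X)=0$ when $h$ is odd or $h=2$. Fix an even $h\geq4$, and let
\[
\Omega_h\coloneqq\{b\bmod P(h): (b(b+h),P(h))=1\text{ and }(b+i,P(h))>1\text{ for }0<i<h\}.
\]
An integer larger than $h$ that has a factor in common with $P(h)$ is composite. So, for $X>h$,
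\begin{equation}\label{exact}
N_h(X)=\sum_{b\in\Omega_h}\bigl|\{x\in[X,2X]: x\equiv b\bmod P(h),\ \ x\text{ and }x+h\text{ prime}\}\bigr|.
\end{equation}

Our hypothesis is \cite[Conjecture 4.1]{gt}. We state it in the normalization in which it is applied there, with $X$ bounding the primes themselves.

\begin{conjecture}[Dickson--Hardy--Littlewood conjecture for pairs]\label{dhl}
Fix integers $W\geq1$, $h\geq1$ and $b$ with $(b(b+h),W)=1$. Set $\nu_p=0$ if $p\mid W$, set $\nu_p=1$ if $p\nmid W$ and $p\mid h$, and set $\nu_p=2$ otherwise. As $X\to\infty$, the number of primes $x\leq X$ with $x\equiv b\bmod W$ and $x+h$ prime is
\[
\Bigg(\prod_p\left(1-\frac1p\right)^{-2}\left(1-\frac{\nu_p}p\right)+o(1)\Bigg)\frac{X}{W\log^2X}.
\]
\end{conjecture}

Apply this with $W=P(h)$, at $X$ and at $2X$. Every prime factor of $h$ is less than $h$, so $\nu_p=0$ for $p<h$ and $\nu_p=2$ for $p\geq h$. Each summand in \eqref{exact}, divided by $X/\log^2X$, therefore tends to
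\[
\frac1{P(h)}\prod_{p<h}\left(1-\frac1p\right)^{-2}\prod_{p\geq h}\frac{1-2/p}{(1-1/p)^2}=\frac{\mathfrak S}{\prod_{2<p<h}(p-2)},
\qquad\text{where }\mathfrak S\coloneqq2\prod_{p>2}\frac{1-2/p}{(1-1/p)^2}.
\]
Define
\begin{equation}\label{c-def}
c_h\coloneqq\frac{\mathfrak S\,|\Omega_h|}{\prod_{2<p<h}(p-2)},\qquad c\coloneqq\sum_{\substack{h\geq4\\ h\text{ even}}}c_h.
\end{equation}
We have shown that $N_h(X)\log^2X/X\to c_h$ for each even $h\geq4$. Now divide \eqref{split} by $X/\log^2X$. The error term tends to zero, and by Lemma \ref{decay} the term indexed by $h$ is $O(h^{-2})$ uniformly in $X$. By dominated convergence, $c$ is finite and $N(X)\log^2X/X\to c$. Finally, $\Omega_4=\{1\bmod6\}$, so $c\geq c_4=\mathfrak S>0$. This proves \eqref{asymp} and completes the proof of Theorem \ref{main}.

\end{document}
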